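# Dirac operators on noncommutative hypersurfaces: a proof by diagonal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Schenkel showed that, under three assumptions, a noncommutative hypersurface inherits a Riemannian and a spinorial structure, and they computed its Dirac operator. We give a short, self-contained proof. Split the 1-forms into tangential and normal parts, and split the spinors into the two eigenspaces of Clifford multiplication by the normal. The induced connections are then diagonal blocks of the ambient ones, and each axiom on the hypersurface is a component of the same ambient axiom. The proof uses only half of the first assumption, and neither of the other two.

## 1. Previous results and what is new

The restriction of spinors and Dirac operators to a hypersurface of a spin manifold is classical [Bu, Tr, Bä, HMZ]. Nguyen and Schenkel [NS] extended it to the module-theoretic noncommutative geometry of Beggs and Majid [BM].

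Let $\nu$ be the unit normal form, $\Pi$ the tangential projection, and $\sigma$ the generalized braiding of the ambient connection $\nabla$. The assumptions of [NS] are as follows.

- **Assumption 3.6:** $\sigma(\nu\otimes\omega)=\omega\otimes\nu$ and $\sigma(\omega\otimes\nu)=\nu\otimes\omega$.
- **Assumption 3.10:** along the hypersurface, $\sigma(\Pi\otimes1)=(1\otimes\Pi)\sigma$ and $\sigma(1\otimes\Pi)=(\Pi\otimes1)\sigma$.
- **Assumption 3.12:** along the hypersurface, and after projecting the first factor, $\sigma_{23}\sigma_{12}(\Pi\omega\otimes\nabla\nu)=\nabla\nu\otimes\Pi\omega$.

Their main theorem consists of the induced Riemannian structure, the induced spinorial structure, and the formula for the Dirac operator [NS, Propositions 3.11, 3.13, 3.14]. Theirs is the only proof known to me.

Its main step is the compatibility of the spin connection with Clifford multiplication. Both sides are expanded, giving expressions with up to four Clifford factors. These are matched using metric compatibility, the Clifford relations, the orthogonality of $\nabla\nu$ and $\nu$, and all three assumptions. The Dirac formula needs a further calculation, whose details are omitted there.

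**What is new.**

1. We replace that expansion by the projection of one ambient identity onto an eigenspace. The correction term in the spinorial Gauss formula is never commuted past a tangential form. The same description of the spin connection gives the Dirac formula in a few lines.
2. Of the five identities assumed above, we assume only the first. We obtain all three conclusions for the same induced structures.

**Credit for the ingredients.** On a classical hypersurface, Clifford multiplication by the normal is parallel for the induced spin connection [HMZ, §2]. That fact suggested our argument. Taking the diagonal part of a connection is a standard device, familiar from Kato's adiabatic transport [Ka]. In Step 1 we adapt the standard argument that a parallel bimodule map intertwines generalized braidings (see [BM]). No result from these sources or from [NS] is used in the proof.

## 2. Setting and statement

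### The ambient geometry

Let $A$ be a unital complex algebra with a first-order differential calculus $(\Omega,d)$. Thus $\Omega$ is an $A$-bimodule, $d:A\to\Omega$ is a derivation, and $\Omega=A\,dA$. A *connection* on a left module $M$ is a linear map $\nabla:M\to\Omega\otimes_A M$ with
$$\nabla(am)=a\nabla m+da\otimes m.$$

A *Riemannian structure* consists of:

- a central element $g=\sum g^\alpha\otimes g_\alpha\in\Omega\otimes_A\Omega$;
- a bimodule map $g^{-1}=\langle\ ,\ \rangle:\Omega\otimes_A\Omega\to A$;
- a connection $\nabla$ on $\Omega$ and a bimodule automorphism $\sigma$ of $\Omega\otimes_A\Omega$.

They must satisfy
$$\sum\langle\omega,g^\alpha\rangle g_\alpha=\omega=\sum g^\alpha\langle g_\alpha,\omega\rangle,\tag{A1}$$
$$g^{-1}\sigma=g^{-1},\tag{A2}$$
$$\nabla(\omega a)=(\nabla\omega)a+\sigma(\omega\otimes da),\tag{A3}$$
$$d\langle\omega,\zeta\rangle=(1\otimes g^{-1})\big(\nabla\omega\otimes\zeta+(\sigma\otimes1)(\omega\otimes\nabla\zeta)\big).\tag{A4}$$

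A *spinorial structure* consists of a left module $\mathcal E$, a connection on it (also written $\nabla$), and a left module map $\gamma:\Omega\otimes_A\mathcal E\to\mathcal E$. Write $\omega\cdot s=\gamma(\omega\otimes s)$ and $\gamma_{[2]}=\gamma(1\otimes\gamma)$. Iterated products are read from the right. The axioms are
$$\gamma_{[2]}\big((1+\sigma)(\omega\otimes\zeta)\otimes s\big)=-2\langle\omega,\zeta\rangle s,\tag{A5}$$
$$\nabla(\omega\cdot s)=(1\otimes\gamma)\big(\nabla\omega\otimes s+(\sigma\otimes1)(\omega\otimes\nabla s)\big).\tag{A6}$$
These are the definitions of [NS, §2]. Fix such structures on $A$.

### The hypersurface

Let $I\subset A$ be a two-sided ideal, and put
$$B=A/I,\qquad V=\Omega/(I\Omega+\Omega I),\qquad S=\mathcal E/I\mathcal E.$$
Square brackets denote classes, and we drop them when no confusion can arise. Tensor products of $B$-modules are over $B$.

The algebra $B$ is a *hypersurface* if the subbimodule of $V$ generated by $[dI]$ has a basis $[\nu]$, where $\nu\in\Omega$ is central and $\langle\nu,\nu\rangle\equiv1\pmod I$. Its calculus is $\Omega_B=V/B\nu$, with the differential induced by $d$.

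As in [NS, (3.8b)], we take it as part of the setting that $g^{-1}$ descends to $V\otimes V\to B$. Without this the induced inverse metric is not defined; see Remark 2.

For $f\in I$, axiom (A1) then gives
$$\omega f=\sum\langle\omega f,g^\alpha\rangle g_\alpha\in I\Omega,\qquad f\omega=\sum g^\alpha\langle g_\alpha,f\omega\rangle\in\Omega I.$$
So $I\Omega=\Omega I$. Consequently $V\otimes(M/IM)=(\Omega\otimes_AM)/I(\Omega\otimes_AM)$ for every left $A$-module $M$. Hence $g$, $\sigma^{\pm1}$ and $\gamma$ also descend, and (A1), (A2), (A5) hold on $V$ and $S$.

On $\Omega$ and on $V$, define the bimodule maps
$$\lambda(\omega)=\langle\omega,\nu\rangle,\qquad \Pi\omega=\omega-\lambda(\omega)\nu.$$
Since $\lambda(\nu)=1$ in $B$, we have
$$V=T\oplus B\nu,\qquad T=\ker(\lambda:V\to B),$$
and $\Pi$ is the projection onto $T$. We identify $\Omega_B$ with $T$, so that $d_B[a]=\Pi[da]$. We regard tensor products of direct summands as direct summands of the full tensor product.

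The ambient connections restrict to connections $\bar\nabla:V\to T\otimes V$ and $\bar\nabla:S\to T\otimes S$, given by
$$\bar\nabla[m]=(\Pi\otimes1)[\nabla m].$$
These are well defined because, for $f\in I$, we have $[\nabla(fm)]=[df]\otimes[m]$ and $\Pi[df]=0$.

In this notation, the induced data of [NS] are, for $x,y\in T$ and $s\in S$,
$$g_B=(\Pi\otimes\Pi)g,\qquad g_B^{-1}(x\otimes y)=\langle x,y\rangle,$$
$$\nabla_Bx=(1\otimes\Pi)\bar\nabla x,\qquad \sigma_B(x\otimes y)=(\Pi\otimes\Pi)\sigma(x\otimes y),$$
$$\gamma_B(x\otimes s)=x\cdot\nu\cdot s,\qquad \nabla^{\rm sp}_Bs=\bar\nabla s+\tfrac12(1\otimes\gamma)\big(\bar\nabla\nu\otimes(\nu\cdot s)\big).$$

**Theorem.** *Let $B$ be a hypersurface, and suppose that*
$$\sigma(\nu\otimes\omega)=\omega\otimes\nu\qquad\text{for all }\omega\in\Omega.\tag{H}$$
*Then $(g_B,\nabla_B,\sigma_B)$ is a Riemannian structure on $(\Omega_B,d_B)$ with inverse metric $g_B^{-1}$, and $(S,\nabla_B^{\rm sp},\gamma_B)$ is a spinorial structure on it. For all $s\in\mathcal E$, the Dirac operator $D_B=\gamma_B\nabla_B^{\rm sp}$ satisfies*
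$$D_B[s]=\Big[-\tfrac12\big(\gamma_{[2]}-\gamma_{[2]}(\sigma\otimes1)\big)(\nu\otimes\nabla s)+\tfrac12\gamma_{[2]}\big((\Pi\otimes1)\nabla\nu\otimes s\big)\Big].\tag{D}$$

## 3. Proof

Throughout, $x,y\in T$ and $v\in V$. By (H) and (A2), $\langle\nu,\omega\rangle=\lambda(\omega)$. Thus $\nu$ is orthogonal to $T$ on both sides.

### Step 1. The splitting of forms

We claim that
$$\sigma(T\otimes V)\subset V\otimes T,\qquad \sigma(V\otimes\nu)=\nu\otimes V.\tag{1}$$

By (H), axiom (A4) for the pair $(\nu,\omega)$ reads
$$d\lambda(\omega)=(1\otimes g^{-1})(\nabla\nu\otimes\omega)+(1\otimes\lambda)\nabla\omega.$$
Replace $\omega$ by $\omega a$, and subtract the original equation multiplied on the right by $a$. By (A3), what remains is
$$\lambda(\omega)\,da=(1\otimes\lambda)\sigma(\omega\otimes da).$$
The tensors $\omega\otimes da$ span $\Omega\otimes_A\Omega$, so $(1\otimes\lambda)\sigma=\lambda\otimes1$. This gives the first claim, since the kernel of $1\otimes\lambda$ on $V\otimes V$ is $V\otimes T$.

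The second claim is immediate from the other half of Assumption 3.6, but it also holds without it. For $f\in I$, the Leibniz rules give
$$[\nabla(f\omega)]=[df]\otimes[\omega],\qquad[\nabla(\omega f)]=\sigma([\omega]\otimes[df]).$$
The classes $[df]$ fill out $B\nu$, because $[a(df)a']=[d(afa')]$. So $\nu\otimes V$ and $\sigma(V\otimes\nu)$ are both the image of $\nabla(I\Omega)=\nabla(\Omega I)$. This proves (1).

By (1) and (H), $\sigma$ maps $\ker(\Pi\otimes\Pi)=\nu\otimes V+V\otimes\nu$ onto itself. Hence $\sigma_B$ is a bimodule automorphism. We also read off from (1) that
$$\sigma(x\otimes y)=\sigma_B(x\otimes y)+\nu\otimes z\quad\text{for some }z\in T,\tag{2}$$
$$(\Pi\otimes1)\sigma(x\otimes v)=\sigma_B(x\otimes\Pi v).\tag{3}$$

### Step 2. The splitting of spinors

Define $J:S\to S$ by $Js=\nu\cdot s$. It is $B$-linear because $\nu$ is central. By (A5) and (H),
$$J^2=-1,\qquad J(x\cdot s)=-x\cdot Js.$$
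So $S=S_+\oplus S_-$, where $J=\pm i$ on the submodule $S_\pm$. The projections are $P_\pm=\frac12(1\mp iJ)$, and
$$\nu\cdot S_\pm\subset S_\pm,\qquad T\cdot S_\pm\subset S_\mp,\qquad \gamma_B=\pm i\gamma\ \text{ on }T\otimes S_\pm.\tag{4}$$

By (H), axiom (A6) with $\omega=\nu$ gives
$$(1\otimes\gamma)(\bar\nabla\nu\otimes s)=\bar\nabla(Js)-(1\otimes J)\bar\nabla s.\tag{5}$$
Substitute this, with $Js$ in place of $s$, into the definition of $\nabla_B^{\rm sp}$. We get
$$\nabla_B^{\rm sp}=\tfrac12\big(\bar\nabla-(1\otimes J)\bar\nabla J\big).\tag{6}$$
Equivalently,
$$\boxed{\ \nabla_B^{\rm sp}s=(1\otimes P_\pm)\bar\nabla s\qquad\text{for }s\in S_\pm.\ }\tag{7}$$

Thus $\nabla_B^{\rm sp}$, like $\nabla_B$, consists of diagonal blocks of $\bar\nabla$. Projecting the left Leibniz rule for $\bar\nabla$ shows that both are connections.

### Step 3. The algebraic axioms

**(A1).** The element $g_B$ is central because $\Pi$ is a bimodule map. Apply $\Pi$ to the ambient (A1) with $\omega=x$. By orthogonality we may also insert $\Pi$ inside the pairings, which gives (A1) for $B$.

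**(A2).** Apply $g^{-1}$ to (2), and use the ambient (A2) and $\langle\nu,z\rangle=0$.

**(A5).** By (2), the ambient Clifford relation is
$$\gamma_{[2]}\big((1+\sigma_B)(x\otimes y)\otimes s\big)+\nu\cdot z\cdot s=-2\langle x,y\rangle s.$$
For $s\in S_\pm$, the term $\nu\cdot z\cdot s$ lies in $S_\mp$ and the other terms lie in $S_\pm$. So that term vanishes. By (4) and $(\mp i)(\pm i)=1$, we have $\gamma_B(1\otimes\gamma_B)=\gamma_{[2]}$ on $T\otimes T\otimes S$. This gives (A5) for $B$.

### Step 4. The differential axioms

Reduce (A3), (A4) and (A6) modulo $I$, and apply $\Pi$ to the first tensor factor. By (3), for $b\in B$ and $s\in S$,
$$\bar\nabla(xb)=(\bar\nabla x)b+\sigma_B(x\otimes d_Bb),\tag{8}$$
$$d_B\langle x,y\rangle=(1\otimes g^{-1})\big(\bar\nabla x\otimes y+(\sigma_B\otimes1)(x\otimes\bar\nabla y)\big),\tag{9}$$
$$\bar\nabla(x\cdot s)=(1\otimes\gamma)\big(\bar\nabla x\otimes s+(\sigma_B\otimes1)(x\otimes\bar\nabla s)\big).\tag{10}$$

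**(A3).** Apply $1\otimes\Pi$ to (8).

**(A4).** In (9), the second factors of $\bar\nabla x$ and $\bar\nabla y$ are paired with elements of $T$. Their normal components contribute nothing, so we may replace $\bar\nabla$ by $\nabla_B$.

**(A6).** Let $s\in S_\pm$ and apply $1\otimes P_\mp$ to (10). By (4),
$$P_\mp(v\cdot s)=(\Pi v)\cdot s,\qquad P_\mp(y\cdot t)=y\cdot P_\pm t\quad(t\in S).$$
Using (7) on both sides, we obtain
$$\nabla_B^{\rm sp}(x\cdot s)=(1\otimes\gamma)\big(\nabla_Bx\otimes s+(\sigma_B\otimes1)(x\otimes\nabla_B^{\rm sp}s)\big).$$
The argument of $1\otimes\gamma$ lies in $T\otimes T\otimes S_\pm$. Multiplying by $\pm i$ therefore turns $\gamma$ into $\gamma_B$ on both sides. This is (A6) for $B$.

### Step 5. The Dirac operator

By (6) and then (5),
$$(1\otimes J)\nabla_B^{\rm sp}s=\tfrac12\big((1\otimes J)\bar\nabla s+\bar\nabla(Js)\big)=(1\otimes J)\bar\nabla s+\tfrac12(1\otimes\gamma)(\bar\nabla\nu\otimes s).$$
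Now let $s\in\mathcal E$ and write $\nabla s=\sum\omega_j\otimes s_j$. Since $\gamma_B=\gamma(1\otimes J)$, applying $\gamma$ gives
$$D_B[s]=\Big[\sum(\Pi\omega_j)\cdot\nu\cdot s_j+\tfrac12\gamma_{[2]}\big((\Pi\otimes1)\nabla\nu\otimes s\big)\Big].$$
On $S$, the action of $\nu$ anticommutes with that of $T$ and commutes with that of $B\nu$. Hence
$$(\Pi\omega_j)\cdot\nu\cdot s_j=-\tfrac12(\nu\cdot\omega_j\cdot s_j-\omega_j\cdot\nu\cdot s_j)\quad\text{in }S.$$
By (H), the sum of these terms is the first term of (D). This completes the proof. $\blacksquare$

## 4. Remarks on the hypotheses

These remarks are not needed for the proof.

**Remark 1. Hypothesis (H) says exactly that $\nabla\nu$ is central.** Expanding $\nabla(a\nu)=\nabla(\nu a)$ gives
$$a\nabla\nu-(\nabla\nu)a=\sigma(\nu\otimes da)-da\otimes\nu.$$
The equivalence follows because $\nu$ is central and $\Omega=A\,dA$. In applications, such as $\mathbb T^2_\theta\subset\mathbb S^3_\theta\subset\mathbb R^4_\theta$ in [NS, §4], this one check replaces all three assumptions. We do not claim that the omitted assumptions are logically independent of (H).

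**Remark 2. The descent of $g^{-1}$ is no restriction relative to [NS].** Their $g_B^{-1}$ is defined as a composite through the descended map. Even the weaker requirement that $[\langle\Pi\omega,\Pi\zeta\rangle]$ depend only on the classes of $\omega,\zeta$ in $\Omega_B$ forces the descent, since
$$\langle\omega,\zeta\rangle\equiv\langle\Pi\omega,\Pi\zeta\rangle+\lambda(\omega)\lambda(\zeta)\pmod I.$$

The descent is automatic for level sets $I=(f)$ with $f$ and $df$ central, which include all the examples of [NS]. Indeed, $d(fa)=d(af)$ gives $f\,da=(da)f$, so $f$ commutes with every form.

We made the descent explicit because it can fail for other ideals. Take $A=\mathbb C[u,t]/(u^2-1)$ and the free left module $\Omega=Ae\oplus A\nu$, with $\nu$ central and
$$eu=-ue,\qquad et=te,\qquad du=ue,\qquad dt=\nu.$$
Declare $e,\nu$ orthonormal and parallel, and let $\sigma$ flip the basis tensors. For $I=(t,u-1)$ we have $-2e=(u-1)e+e(u-1)$. So $[e]=0$ and $V=B\nu$, while $\langle e,e\rangle=1\notin I$.
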